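\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\s}{\mathbf s}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Monochromatic arms]{Exact asymptotics for monochromatic arms in critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For critical site percolation on the triangular lattice we study the probability that $k\ge2$
disjoint open paths lead from a neighbourhood of the origin to distance $R$. It was known to be
$R^{-\xi_k+o(1)}$. We prove that it equals $VR^{-\xi_k}(1+O(R^{-c}))$, where $V$ is a harmonic
function of the configuration near the origin. The case $k=2$ gives the exact asymptotics of the
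backbone probability.
\end{abstract}
\keywords{Percolation, backbone, arm event, harmonic function, coupling}
\subjclass{Primary 60K35; Secondary 82B43, 60J67}
\maketitle

\section{Introduction, main results and discussion}
\subsection{Background and motivation}
Let the plane be tiled by regular hexagons with centres in $\mathbb Z+e^{i\pi/3}\mathbb Z$, and let
the hexagons be independently open or closed with probability $1/2$. Write $\Lambda_R$ for the set
of hexagons with centres in $\{|z|\le R\}$, put $\Lambda_{n,R}=\Lambda_R\setminus\Lambda_n$, and
for $R\ge n+1$ define
$$
\pi_k(n,R)=\P(\Lambda_{n,R}\text{ is crossed by $k$ disjoint open paths}).
$$
Smirnov's proof of Cardy's formula \cite{Smi01} led to the one-arm exponent $5/48$ \cite{LSW02} and
to the exponents $(k^2-1)/12$ for $k$ arms which are not all of one colour \cite{SW01}. Arms of one
colour behave differently. Beffara and Nolin \cite{BN11} showed that, for $k\ge2$ and fixed large
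$n$,
\begin{equation}\label{BN}
\pi_k(n,R)=R^{-\xi_k+o(1)},\qquad \frac{k^2-1}{12}<\xi_k<\frac{(k+1)^2-1}{12}.
\end{equation}
Nolin, Qian, Sun and Zhuang \cite{NQSZ} identified the backbone exponent $\xi_2=0.3566668\ldots$
as the root in $(1/4,2/3)$ of
$$
\frac{\sqrt{36x+3}}4+\sin\frac{2\pi\sqrt{12x+1}}3=0.
$$
Miller and Werner \cite{MW26} have recently studied it by martingale methods, and Cai \cite{Cai26}
has treated more than two arms. These works concern the values of the exponents.

Schramm \cite[Problem 3.1]{Sch07} asked for estimates of arm probabilities without the $o(1)$,
ideally sharp up to constants. Mendelson, Nachmias and Watson \cite{MNW14} reduced the error for one
arm in a half-plane. Du, Gao, Li and Zhuang \cite{DGLZ}, building on the work of Binder and Richards
\cite{Ric21}, obtained sharp asymptotics in the half-plane and for polychromatic arms in the plane.
They list monochromatic arms as an open problem and name two obstacles. These events have no
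explicit description through an exploration path, and the couplings used for polychromatic arms do
not apply to them. To our knowledge, even $\pi_k(n,R)\asymp R^{-\xi_k}$ has not been proved for any
$k\ge2$.

In this paper we solve the problem for all $k\ge2$. (One arm can be read off from a single radial
exploration, and we do not discuss that case.)

\subsection{Main result}
Fix $k\ge2$. A \emph{barrier} is a circuit of hexagons which surrounds the origin and contains at
most $k-1$ open hexagons. By Menger's theorem and planar duality, $\Lambda_{n,R}$ has $k$ disjoint
open crossings if and only if it contains no barrier. Thus $\pi_k(n,R)=\P(\tau>R)$, where
$$
\tau=\inf\{R:\Lambda_{n,R}\text{ contains a barrier}\}.
$$
A \emph{pattern} $\zeta$ of radius $s\ge1$ is a number $n\in[0,s]$ together with a colouring of
$\Lambda_{n,s}$. We write $\P_\zeta$ for the law of percolation given this colouring, and $\zeta_t$
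for the pattern seen in $\Lambda_{n,t}$. Then $(\zeta_t)$ is a Markov process and $\tau$ is an exit
time for it.

\begin{theorem}\label{main}
For every $k\ge2$ there are constants $c,C>0$ and a function $V\ge0$ such that, uniformly over all
patterns $\zeta$ of radius $s$ and all $R\ge Cs$,
\begin{equation}\label{T1}
\P_\zeta(\tau>R)=\frac{V(\zeta)}{R^{\xi_k}}\Bigl(1+O\bigl((s/R)^c\bigr)\Bigr).
\end{equation}
The function $V$ is strictly positive on the set of $\zeta$ with $\P_\zeta(\tau>R)>0$ for all $R$.
It is harmonic:
\begin{equation}\label{T2}
V(\zeta)=\E_\zeta[V(\zeta_t);\tau>t],\qquad t\ge s.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For $n\ge k$ there is $V_{k,n}\in(0,\infty)$ such that
$$
\pi_k(n,R)=V_{k,n}R^{-\xi_k}\bigl(1+O((n/R)^c)\bigr).
$$
Moreover, $\pi_k(n,R)\asymp(n/R)^{\xi_k}$ uniformly in $k\le n\le R-1$. The probability that the
origin is joined to distance $R$ by two open paths with no other common hexagon equals
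$bR^{-\xi_2}(1+O(R^{-c}))$ for some $b>0$.
\end{corollary}

\subsection{Conditioned percolation}
Bayes' formula and \eqref{T1} give
$$
\P_\zeta(\zeta_t=\zeta'\mid\tau>R)
=\P_\zeta(\zeta_t=\zeta')\frac{V(\zeta')}{V(\zeta)}\Bigl(1+O\bigl((t/R)^c\bigr)\Bigr),
\qquad R\ge Ct,
$$
whenever $V(\zeta)>0$. So percolation conditioned on $k$ open arms converges at a polynomial rate
to the Doob transform by $V$. This is the $k$-arm analogue of Kesten's incipient infinite cluster
\cite{Kes86}.

\subsection{Organisation of the paper}
The method comes from the work of Denisov and Wachtel \cite{DW15} on integrated random walks. They
take a function which is harmonic for the limiting process and add up its one-step defects along the
discrete process. This compares the scales $n^{1-\eps}$ and $n$ with a relative error $n^{-\gamma}$.
The product of these errors over all scales converges and yields a harmonic function. A strong
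approximation is used only far above the lattice scale.

For monochromatic arms no explicit harmonic function is available. In Section~\ref{sec2} we use an
implicit one. We place many punctures in a domain and record which of them are surrounded by a
common closed cluster. The law of this partition is harmonic for the exploration of the domain.
Transported by a conformal map, it is almost harmonic for the exploration of a second domain. Since
the defects are added, and not fed into one another, we can afford polynomially many steps. In
Section~\ref{Sec.tau} we show that the partition detects barriers, prove that the pattern near the
origin is forgotten, and multiply over scales.

Several tools are borrowed. Lemma~\ref{rsw} is a form of an estimate of Kemppainen and Smirnov
\cite{KeS17}. Power rates in Cardy's formula are due to \cite{MNW14,BCL15}; we prove the uniform
version that we need with the observable of Khristoforov and Smirnov \cite{KS21}. Lemma~\ref{drive}
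follows \cite{LSW04}, and estimates of this kind are in \cite{Ric21}. Branching explorations go back
to \cite{CN06,She09}, and the description of loops by punctures is used in \cite{Ken14}. Ratio
estimates for arm events appear in \cite{Kes86,GPS13,DGLZ}.

\subsection{Conclusion}
The proof uses neither the value of $\xi_k$ nor a formula for the scaling limit of $\pi_k$. It gives
no information on $\xi_k$, and the exponent $c$ that it produces is very small. The lattice matters
mainly through Lemma~\ref{cardy}. We expect the same conclusion for other percolation models in
which Cardy's formula holds with a uniform power rate, but we do not prove this.

\section{Construction of almost harmonic functions}\label{sec2}
Positive constants $c,C$ depend at most on $k$ and may change from line to line. The parameters $r$
and $R$ are large. We use the FKG and BK inequalities and the RSW estimates, see \cite{Nol08}. In
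particular, an annulus with radii $1\le s<t$ has a monochromatic crossing with probability at most
$C(s/t)^c$. It has six disjoint monochromatic crossings, not all of one colour, with probability at
most
\begin{equation}\label{six}
C(s/t)^{5/2},
\end{equation}
because the six-arm exponent is $35/12$ \cite{SW01,Nol08}.

\subsection{Crossing estimates}
A \emph{domain} is a Jordan domain $\Omega$ whose closure is a finite union of hexagons. A
\emph{chart} is a conformal map $\phi$ of $\Omega$ onto the upper half-plane $\mathbb H$, extended
to the boundary. Its \emph{size} is the conformal radius of $\Omega$ at $\phi^{-1}(i)$. With
$\psi=(\phi-i)/(\phi+i)$ we put
$$
d(z,z')=|\psi(z)-\psi(z')|.
$$
This distance is comparable to $|\phi(z)-\phi(z')|$ where $\phi$ is bounded. The charts $\phi$ and
$-1/\phi$ have the same size and the same distance. By Beurling's estimate, in a chart of size at
least $r$,
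\begin{equation}\label{beur}
\diam_d E\le C(\diam E/r)^{1/2}\quad\text{for connected }E\subset\Omega.
\end{equation}
By Koebe's theorem, the conformal radii at two points at hyperbolic distance $\varrho$ differ by a
factor of at most $e^{2\varrho}$. See \cite[Chapter 3]{Law05} for both facts.

\begin{lemma}\label{rsw}
Take a chart of size at least $r$, a point $z\in\overline\Omega$ and $r^{-1/2}\le s<t\le1/2$. The
probability that a monochromatic path in $\Omega$ crosses $\{s\le d(z,\cdot)\le t\}$ is at most
$C(s/t)^c$.
\end{lemma}
\begin{proof}
Let $K$ be a large constant and $s\le u\le t/K$. The level sets $\sigma_v=\{d(z,\cdot)=v\}$ are
connected. Let $\ell$ be the infimum of their Euclidean diameters over $v\in[u,Ku]$. A curve of
diameter $L$ from $\sigma_u$ to $\sigma_{Ku}$ meets each of them. So each has length at least
$\ell/2$ in the $\ell$-neighbourhood of the curve. Applying the Cauchy--Schwarz inequality on every
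$\sigma_v$ and integrating in $v$, we get
$$
\frac{\ell^2}{8\pi}\log K\le\pi(L+\ell)^2.
$$
Also $L\ge cK^2$ by \eqref{beur}. Hence $L/\max(\ell,1)$ is large when $K$ is. The curve meets a
fixed set $\sigma_v$ of diameter at most $2\ell$. By RSW, a monochromatic crossing from $\sigma_u$
to $\sigma_{Ku}$ therefore has probability at most $1/2$. By \eqref{beur}, the crossing events for
$u=Ks,K^3s,K^5s,\dots$ depend on disjoint sets of hexagons. This proves the lemma.
\end{proof}

For $p_1<p<p_2<p_3$ put
$$
\mathcal C(p;p_1,p_2,p_3)=
\int_{p_1}^p\prod_j|u-p_j|^{-2/3}du\Big/\int_{p_1}^{p_2}\prod_j|u-p_j|^{-2/3}du.
$$

\begin{lemma}\label{cardy}
There is $\beta\in(0,1/2)$ with the following property. Let a chart of size at least $r$ map two
arcs of boundary edges onto $[p_1,p]$ and $[p_2,p_3]$, where the four points lie in $[-5,5]$ at
mutual distances at least $1/2$. Then the arcs are joined by an open path in $\Omega$ with
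probability $\mathcal C(p;p_1,p_2,p_3)+O(r^{-\beta})$.
\end{lemma}
\begin{proof}
Let $u_1,u_2,u_3$ be the midpoints of the extreme edges of the arcs at $p_1,p_2,p_3$, and let
$\theta=e^{2\pi i/3}$. Changing the size by a bounded factor, we may assume that
$\psi(u_j)=\theta^j$.

For a set $M$ of an even number of mid-edges of $\overline\Omega$, let $\mathcal W(M)$ be the family
of sets of half-edges which have odd degree exactly at the points of $M$. It has as many elements as
$\Omega$ has colourings. An element of $\mathcal W(u_1,u_2,u_3,z)$ consists of loops and two
strands, one of which joins $z$ to some $u_j$. Let $F(z)$ be the mean of $\theta^j$ under the
uniform distribution. It is proved in \cite[Section 2]{KS21} that
\begin{equation}\label{CR}
\sum_z(z-v)F(z)=0,
\end{equation}
where the sum is over the three unmarked mid-edges around a vertex $v$, and that
\begin{equation}\label{BV}
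F(z)=\theta^j+(\theta^{j+1}-\theta^j)\,
\P\bigl([u_j,z]\text{ is joined to }[u_{j+1},u_{j+2}]\text{ by an open path}\bigr)
\end{equation}
for $z$ on the boundary arc $[u_j,u_{j+1}]$. We extend $F$ to $\overline\Omega$, giving each point
the value at an unmarked mid-edge of its hexagon.

First we show, by the argument of \cite{KS21}, that
\begin{equation}\label{hol}
|F(z)-F(z')|\le C\bigl(d(z,z')+r^{-1/2}\bigr)^c.
\end{equation}
We may assume that $z,z'$ are mid-edges and that the right-hand side is small. Join them by a path
$\alpha$ of half-edges with $\diam_d\alpha\le C(d(z,z')+r^{-1/2})$. One of the three boundary arcs,
say $[u_1,u_2]$, is at $d$-distance at least $c$ from $\alpha$. Symmetric difference with $\alpha$
maps $\mathcal W(u_1,u_2,u_3,z)$ bijectively onto $\mathcal W(u_1,u_2,u_3,z')$. It can change the
index $j$ only if the strands from all three $u_j$ meet $\alpha$. In this case let $Y$ consist of
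the strands from $u_1$ and $u_2$, stopped on first meeting $\alpha$. Some path from $z$ to $u_3$ has
no half-edge in $Y$. Choose one depending only on $Y$ and take the symmetric difference with it.
The result lies in $\mathcal W(u_1,u_2)$ and determines $Y$, so this map is injective. The result is
the set of interfaces of a colouring with open boundary on $[u_1,u_2]$ and closed boundary
elsewhere, and its strand meets $\alpha$. Hence an open path joins $\alpha$ to $[u_1,u_2]$, and
Lemma~\ref{rsw} gives \eqref{hol}.

Next, let $\varphi$ be smooth and supported well inside $\Omega$. Multiply \eqref{CR} by
$\varphi(v)$ and sum over $v$. Fix one class of the bipartition of the vertices. An edge with
endpoint $v$ in this class and midpoint $v+e$ contributes
$$
-2F(v+e)\bigl(e^2\partial\varphi(v)+|e|^2\bar\partial\varphi(v)\bigr)+O(\|\nabla^2\varphi\|_\infty).
$$
The three values of $e^2$ at $v$ sum to zero. Using \eqref{hol} and \eqref{beur}, we obtain
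\begin{equation}\label{weak}
\Bigl|\int F\,\bar\partial\varphi\Bigr|
\le CS\bigl(r^{-c}\|\nabla\varphi\|_\infty+\|\nabla^2\varphi\|_\infty\bigr),
\end{equation}
where $S$ is the number of hexagons meeting the support.

Let $\Phi$ map the unit disc conformally onto the triangle with vertices $\theta^j$, fixing these
points. Then $\Phi'(w)$ is a positive multiple of $(1-w^3)^{-2/3}$. Put
$$
H(w)=\bigl(F(\psi^{-1}(w))-\Phi(w)\bigr)(1-w^3)^{2/3}.
$$
This function satisfies an estimate like \eqref{hol} and vanishes at the points $\theta^j$. Denote
its Fourier coefficients on the unit circle by $H_m$.

Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|w|\le1-2s$ and to $0$ for $|w|\ge1-s$,
where $s$ is a small power of $1/r$. For $m\ge1$ put $f=\chi w^{m-1}(1-w^3)^{2/3}$ and
$\varphi=(f\circ\psi)\psi'$. We may take $r$ to be the size of the chart. By Koebe's theorem,
$S\le s^{-C}r^2$ and $\|\nabla^j\varphi\|_\infty\le m^2s^{-C}r^{-1-j}$ for $j=1,2$. Since
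$\int\Phi\,\bar\partial f=0$, a change of variables in \eqref{weak} gives
$$
\int H w^{m-1}\bar\partial\chi=O(m^2s^{-C}r^{-c}).
$$
In polar coordinates the left-hand side is $-\pi H_{-m}+O(ms+s^c)$. Choosing $s$ suitably, we find
that $H_{-m}=O(m^2r^{-c})$.

On the unit circle, $iw\Phi'(w)$ has the direction of the corresponding side of the triangle. So
\eqref{BV} and \eqref{hol} give $\operatorname{Re}(H(w)/w)=O(r^{-c})$ there. Consequently
$H_{1+m}+\overline{H_{1-m}}=O(r^{-c})$, and $H_m=O(m^2r^{-c})$ for all $m\notin\{0,1,2\}$. The
Fej\'er mean of order $M$ thus differs from a quadratic polynomial by $O(M^3r^{-c})$. It differs
from $H$ by $O(M^{-c}+r^{-c})$. Taking for $M$ a small power of $r$, we see that $H$ is within
$O(r^{-c})$ of a quadratic polynomial on the circle. As $H$ vanishes at three separated points,
$H=O(r^{-c})$ there. The lemma now follows from \eqref{BV} and the Schwarz--Christoffel formula.
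\end{proof}

\subsection{Partitions of punctures}
A \emph{state} $\s$ consists of the following objects.
\begin{itemize}
\item A domain $\Omega$ and a boundary vertex $a$, the \emph{head}, which belongs to only one
hexagon of $\Omega$.
\item A division of the boundary edges into two arcs $A$ and $B$, one of which may be empty. In
counterclockwise order, $A$ ends and $B$ starts at $a$. Their other endpoint is the \emph{tail}.
\item \emph{Punctures} $z_j\in\Omega$, $j\in J$, where $1\le|J|\le N$. Each is assigned to a hexagon
containing it.
\end{itemize}
Let $O$ be the set of hexagons of $\Omega$ joined to $A$ by an open path in $\Omega$; these hexagons
are themselves open. Form the graph on the hexagons of $\Omega$ outside $O$ and one further vertex
$*$, which is adjacent to the hexagons having an edge in $B$. Its components induce a partition
$\Pi$ of $J\cup\{*\}$, in which punctures in $O$ count as singletons. If $A=\emptyset$ then $\Pi$
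has one class, and if $B=\emptyset$ then $*$ is a singleton. We write $\D(\s,\s')$ for the total
variation distance between the laws of the partitions of two states with the same $J$.

A \emph{step} of the exploration reveals the hexagon $H$ at the head and replaces $\Omega$ by a
component $\Omega_1$ of $\Omega\setminus H$. The boundary of $\Omega_1$ consists of an arc of
$\partial\Omega$, whose edges keep their labels $A$ or $B$, and an arc $\sigma$ of $\partial H$. If
$H$ is open, we add $\sigma$ to $A$ and move the head to the end of $\sigma$. If $H$ is closed, we
add $\sigma$ to $B$ and move the head to the start of $\sigma$. The motion of the domain and of the
head does not depend on $A$.

\begin{lemma}\label{markov}
Let $A\ne\emptyset$ and let all punctures lie in $\Omega_1$. Then the new state satisfies
$O_1=O\cap\Omega_1$, and $\Pi_1$ agrees with $\Pi$ on $J$. If also $B\neq\emptyset$, then
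$\Pi_1=\Pi$.
\end{lemma}
\begin{proof}
A path can leave $\Omega_1$ only through $H$ or $*$, and $H$ has an edge in each non-empty arc. If
$H$ is open, it lies in $O$ and is absent from the graph. If $H$ is closed and $B\ne\emptyset$, it
is adjacent to $*$ and may be merged with it. If $H$ is closed and $B=\emptyset$, the old vertex $*$
is isolated and the new one takes the place of $H$.
\end{proof}

Thus the law of $\Pi$ is a harmonic function of the state. We next show that it is continuous and
that it factorises over distant groups of punctures.

Call a crosscut of $\Omega$ made of hexagons a \emph{shield} if it is open and has an edge in $A$,
or is closed and has an edge in $B$. An open shield lies in $O$. A closed shield is not crossed by
$O$ and lies in the component of $*$. Therefore the two sides of a shield communicate only through
$*$. On each side, the set $O$, the components and their attachment to $*$ are determined by the
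shield and by the colours and labels on that side.

Let $z\in\partial\Omega$ and let $s,t$ be as in Lemma~\ref{rsw}. Split $\{s\le d(z,\cdot)\le t\}$
into five half-annuli with equal ratios of radii. One of them contains neither the head nor the
tail. If it has crosscuts of both colours, then one of these is a shield. So Lemma~\ref{rsw} and
duality give
\begin{equation}\label{shield}
\P\bigl(\text{no shield in }\{s\le d(z,\cdot)\le t\}\text{ cuts off }z\bigr)\le C(s/t)^c.
\end{equation}

\begin{lemma}\label{cont}
Take a chart of size at least $r$ in which all punctures are at $d$-distance at least $t$ from the
boundary, and let $s\ge r^{-1/2}$. Move every puncture by at most $s$, and change the labels on an
arc of $d$-diameter at most $s$. Then $\Pi$ changes with probability at most $CN(s/t)^c$.
\end{lemma}
\begin{proof}
We may assume that $t/s$ is large. By Lemma~\ref{rsw}, with the stated error the old and the new
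position of each puncture are surrounded by a common closed circuit. They then lie in the same
component. By \eqref{shield}, with the same error a shield separates the altered arc from all the
punctures.
\end{proof}

For a chart with $\phi(a)=0$ we write
$$
w_j=x_j+iy_j=-1/\phi(z_j).
$$
Another such chart changes these points by a real affine map. We call the chart \emph{normal} if the
smallest closed disc which has a real centre and contains all $w_j$ is the unit disc. Unless stated
otherwise, $w_j$ refers to the normal chart. Deleting punctures can only increase the remaining
$y_j$.

\begin{lemma}\label{split}
Let the normal chart have size at least $h^{-2}$, and let $\max_jy_j<h<1/4$. Then $J$ splits, in a
way depending only on $(w_j)$, into non-empty sets $J_1,J_2$ with the following property. Up to
$CN(Nh)^c$ in total variation, $\Pi$ is obtained from independent copies of the partitions of
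$J_1\cup\{*\}$ and $J_2\cup\{*\}$ by merging the two classes of $*$.
\end{lemma}
\begin{proof}
The numbers $x_j$ span an interval of length at least $1$, so they have a gap of length at least
$1/N$. We split $J$ at this gap. By \eqref{shield}, with the stated error every $w_j$ is cut off by
a shield within distance $1/(4N)$ of $x_j$. The colours within this distance then determine whether
$j$ is in the class of $*$. If it is not, they determine its class, which lies inside the shield.
The hexagons involved for $J_1$ and for $J_2$ are disjoint.
\end{proof}

\subsection{One block of the exploration}
We recall some facts from \cite[Section 3.4]{Law05}. Let $K$ be a hull in $\mathbb H$ within
distance $\rho$ of $x\in\mathbb R$. Let $g:\mathbb H\setminus K\to\mathbb H$ be conformal with
$g(z)=z+2t/z+O(|z|^{-2})$ at infinity. Then $2t\le\rho^2$, $|g(z)-z|\le3\rho$, and
\begin{equation}\label{hull}
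\Bigl|g(z)-z-\frac{2t}{z-x}\Bigr|\le\frac{C\rho t}{|z-x|^2}\quad\text{for }|z-x|\ge2\rho.
\end{equation}
Furthermore,
\begin{equation}\label{herg}
g^{-1}(v)=v-\int\frac{\mathfrak m(du)}{v-u},
\end{equation}
where $\mathfrak m$ is a positive measure of mass $2t$ on the image of $\partial K\cap\mathbb H$.

Fix a chart with $\phi(a)=0$ and explore, always keeping the component adjacent to
$\phi^{-1}(\infty)$. After $l$ steps let $K_l$ be the image of the removed set, and let $g_l,t_l$ be
its map and its capacity parameter. Let $W_l$ be the image of the head under $g_l\circ\phi$, and put
$\phi_l=g_l\circ\phi-W_l$.

\begin{lemma}\label{drive}
There are $c_0\in(0,1/40)$ and $\gamma_1\in(0,1/4)$ with the following property. Let $\phi$ have
size at least $r$, let $0<h\le c_0^2$, and put
$$
\nu=\min\{l:t_l\ge h\text{ or }|W_l|\ge c_0\}.
$$
For $l\le\nu$, the hull $K_l$ lies in $\{|z|\le1/10\}$ and $\phi_l$ has size at least $cr$. The
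exploration can be coupled with a Brownian motion $U$ with $\E U_t^2=6t$ so that, with probability
at least $1-r^{-\gamma_1}$,
$$
|W_l-U_t|\le r^{-\gamma_1}\quad\text{whenever }l\le\nu\text{ and }|t-t_l|\le r^{-1/2}.
$$
\end{lemma}
\begin{proof}
As long as $K_l\subset\{|z|\le1/10\}$, Koebe's theorem shows that $\phi_l$ has size at least $cr$.
By \eqref{beur}, the next step then removes a hull within distance $\rho=Cr^{-1/2}$ of $W_l$. Thus
$t_{l+1}-t_l\le\rho^2$ and $|W_{l+1}-W_l|\le4\rho$.

Suppose that $t_j<\delta^2$ and $|W_j|<\delta$ for all $j<l$, where $\delta\ge4\rho$ is small. By
\eqref{hull}, step $j$ moves a point at distance at least $2\delta$ from $W_j$ by at most
$C(t_{j+1}-t_j)/\delta$. The total displacement is at most $C\delta$. By induction,
\begin{equation}\label{small}
K_l\subset\{|z|\le M\delta\}
\end{equation}
with an absolute constant $M>1$. We take $c_0=1/(40M)$, and the first assertion follows.

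Now let $\delta=r^{-\beta/3}$. Divide the exploration into stages. A stage ends when $t$ has grown
by at least $\delta^2$ or $W$ has moved by at least $\delta$. Its increments satisfy
$$
|\Delta W|\le2\delta,\qquad\Delta t\le2\delta^2,\qquad\Delta t+(\Delta W)^2\ge\delta^2.
$$
In the chart at the start of a stage, choose boundary vertices with images $p_1,p_2,p_3$ within
$C\rho$ of $(-1,1,2)$ or of $(-1,1,3)$. Apply Lemma~\ref{markov} with $[p_1,0]$ in place of $A$. It
shows that the probability of an open path from this arc to $[p_2,p_3]$ is a martingale. By
Lemma~\ref{cardy}, \eqref{small} and \eqref{hull},
$$
\E\,\mathcal C\bigl(\Delta W;(p_j+2\Delta t/p_j)_j\bigr)=\mathcal C(0;(p_j)_j)+O(\delta^3).
$$
Here expectations are conditional on the past. Put $S=\sum1/p_j$. At $p=0$ we have
$\partial_p^2\mathcal C=\frac23S\,\partial_p\mathcal C$. The function $\mathcal C$ is invariant under
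the M\"obius vector field $(1-\prod_j(1-u/p_j))/u$, which gives
$\sum p_j^{-1}\partial_{p_j}\mathcal C=-S\,\partial_p\mathcal C$. Taylor's formula now yields
$$
\E\Bigl[\Delta W+\frac S3\bigl((\Delta W)^2-6\Delta t\bigr)\Bigr]=O(\delta^3).
$$
Our two choices have $S\approx1/2$ and $S\approx1/3$. Hence
$$
\E\Delta W=O(\delta^3),\qquad\E\bigl[(\Delta W)^2-6\Delta t\bigr]=O(\delta^3).
$$
In particular $\E\Delta t\ge\delta^2/8$, so the expected number of stages up to $\nu$ is
$O(\delta^{-2})$.

Embed the centred increments $\Delta W-\E\Delta W$ into $U$ by Skorokhod's theorem. The embedding
times have increments with mean $\E\Delta t+O(\delta^3)$ and second moment $O(\delta^4)$. By Doob's
inequality, their maximal deviation from the capacity times has expectation $O(\delta)$. The same
holds for the sum of the centring terms. Both quantities are therefore at most $\delta^{1/2}$ with
probability $1-O(\delta^{1/2})$. The modulus of continuity of $U$ then bounds $|W_l-U_t|$ by
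$\delta^{1/5}$, with a similar error probability.
\end{proof}

For the rest of this section we put
$$
\eta=R^{-\gamma_1/2},\qquad h=\eta^\kappa,\qquad\eps=h^\kappa,\qquad N=4\eps^{-2},
$$
where $\kappa>0$ is a sufficiently small absolute constant. Let $r_j$ be the conformal radius of
$\Omega$ at $z_j$. A state is \emph{regular} if $r_j\ge hR$ and $y_j\ge h^{31}$ for all $j$.

A state $\s'$ is \emph{matched} to $\s$ if two conditions hold in the normal charts: $w'_j=w_j$ for
all $j$, and $A'$ is the shortest arc of edges ending at $a'$ with $\phi'(A')\supset\phi(A)$. If
$\s$ is regular, $\s'$ is matched to it and $r'_j\ge r_j/8$, then both normal charts have size at
least $ch^{63}R\ge R^{1/2}$, by Koebe's theorem.

To control regularity we use the functions
$$
\Psi_{ij}=\biggl(\frac{y_i^3\,r_j^2}{y_j\,|w_i-\overline{w_j}|^2R^2}\biggr)^{1/24},\qquad i\ne j.
$$
They take the same value in all charts with $\phi(a)=0$.

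\begin{lemma}\label{block}
Let $\s$ be regular with $A\neq\emptyset$ and $\max_jy_j\ge h$. Let $\s'$ be matched to $\s$ with
$r_j'\ge r_j/8$. Explore $\s$ in its normal chart up to time $\nu$, and call the result $\hat\s$.
There is an event $\mathcal G$, on which $A$ stays non-empty, and on it a state $\hat\s'$ matched to
$\hat\s$, such that
\begin{align}
\D(\s,\s')&\le\E[\D(\hat\s,\hat\s');\mathcal G]+h^5,\label{b1}\\
\E[\Psi_{ij}(\hat\s);\mathcal G]&\le(1+h^5)\Psi_{ij}(\s).\label{b2}
\end{align}
On $\mathcal G$ we also have, for all $j$,
\begin{equation}\label{b3}
\hat y_j\ge cy_j,\qquad\frac{\hat r'_j}{\hat r_j}\ge(1-h^5)\frac{r_j'}{r_j},\qquad
\hat r_j\le e^{-ch^3}r_j\ \text{ if }y_j\ge h.
\end{equation}
\end{lemma}
\begin{proof}
Couple both explorations with the same $U$ by Lemma~\ref{drive}. Let $\mathcal G_0$ be the event that
both approximations hold with error $\eta$ and that $\max_{t\le h}|U_t|\le c_0/2$. Then
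$\P(\mathcal G_0)\ge1-3\eta$, and on $\mathcal G_0$ both explorations reach capacity time $h$. Let
$\mathcal G$ be the part of $\mathcal G_0$ on which neither $A$ nor $A'$ becomes empty.

\emph{The punctures.} Let $G_t$ solve $\partial_tG_t=2/(G_t-U_t)$, $G_0(z)=z$. On $\mathcal G_0$ and
for $|z|\ge1/2$, \eqref{hull} shows that $g_l(z)$ follows this equation with an error
$O(\eta(t_{l+1}-t_l))$ in each step. By Gronwall's inequality, $g_\nu(z)=G_h(z)+O(\eta)$.

In the coordinate $w=-1/z$ we therefore have three maps: $-1/(g_\nu-W_\nu)$, its analogue for $\s'$,
and $-1/(G_h-U_h)$. By reflection they are univalent in $\{|w|<2\}$. They fix $0$ with derivative
$1$ and differ by $O(\eta)$. By the estimates of Koebe and Cauchy, their divided differences on
$\{|w|\le1\}$ are of order one and agree up to factors $1+O(\eta)$. So the new values of $y_j$,
$|w_i-\overline{w_j}|$ and $\hat r_j/r_j$ agree, up to such factors, for both explorations and for
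the flow $G$.

Along the flow, It\^o's formula gives $dw=4w^3dt-w^2dU$, and hence
$$
d\log(w-\tilde w)=(w-\tilde w)^2dt-(w+\tilde w)\,dU
$$
for any two solutions. We apply this to the pairs $(w_j,\overline{w_j})$ and $(w_i,\overline{w_j})$.
Since also $d\log r_j=-4y_j^2dt$, we find
\begin{align*}
24\,d\log\Psi_{ij}={}&-4(x_i-x_j)\,dU\\
&+\bigl(2(y_i+y_j)^2-12y_i^2-4y_j^2-2(x_i-x_j)^2\bigr)dt.
\end{align*}
The drift of $\log\Psi_{ij}$ is at most $-(x_i-x_j)^2/12$, and half of its quadratic variation rate
equals $(x_i-x_j)^2/12$. So $\Psi_{ij}$ is a positive local supermartingale along the flow. This
proves \eqref{b2}, and the first and third inequalities in \eqref{b3} also follow.

\emph{The tails.} We claim that on $\mathcal G_0$ the images of the two tails stay within $C\eta$ of
each other until $A$ or $A'$ vanishes. If the tail starts at $d$-distance of order one from the
head, with $|\phi|\ge1$, it moves like a puncture and neither arc vanishes.

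Suppose that $\phi(B)=[0,b_0]$ with $b_0<1$, and let $g_l\circ\phi$ map the current arc $B$ onto
$[W_l,b_l]$. After a step the tail is either unchanged or is the right endpoint of $\sigma$. In both
cases \eqref{herg}, applied to the hull of this step, gives
$$
b_{l+1}-b_l\ge\int\frac{\mathfrak m(du)}{b_{l+1}-u},
$$
with equality if $b_l-W_l>\rho$. Interpolate $b_l$ linearly between the times $t_l$. Then, for some
constant $C_1$, we have $b-U+C_1\eta>0$ and
$$
\dot b\ge\frac2{b-U+C_1\eta}\quad\text{always},\qquad
\dot b\le\frac2{b-U-C_1\eta}\quad\text{if }b-U>C_1\eta.
$$
The same holds for $b'$. Hence $|b-b'|$ does not increase while it exceeds $2C_1\eta$. The case
$\phi(A)=[b_0,0]$ is symmetric, up to the time at which $A$ or $A'$ vanishes. This proves the claim.

\emph{The partitions.} The label at $\phi^{-1}(\infty)$ does not change. So if $A$ vanishes during
the block, then $B$ has not been small before, and conversely.

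Stop either exploration when its arc $A$ first has $d$-diameter at most $C\eta$ in the current
chart. By Lemmas~\ref{markov} and~\ref{cont}, the probability that this happens and $\Pi$ has more
than one class is at most $CN(\eta h^{-31})^c$. The same bound holds for the probability that $B$
becomes this small and $*$ is not a singleton of $\Pi$. We discard these events in both systems.

On the rest of $\mathcal G_0$ there are three cases.
\begin{itemize}
\item If $A$ or $A'$ vanishes, then by the claim both partitions have one class.
\item If $B$ or $B'$ vanishes, then $*$ is a singleton in both. By Lemma~\ref{markov}, their
restrictions to $J$ are those of the partitions of the final states.
\item Otherwise both partitions equal those of the final states.
\end{itemize}
Given the explorations, couple the partitions of the final states optimally. Then $\D(\s,\s')$ is at
most the expectation on $\mathcal G$ of the distance between the final states, plus
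$CN(\eta h^{-31})^c$.

Finally, move the punctures and the tail of the second final state so that it becomes matched to
$\hat\s$, and call the result $\hat\s'$. The displacements are $O(\eta)$ in the chart at the end of
the block. By Lemma~\ref{cont} this costs another $CN(\eta h^{-31})^c$. It changes the conformal
radii by factors $1+O(\eta h^{-31})$. For small $\kappa$ we obtain \eqref{b1} and the second
inequality in \eqref{b3}.
\end{proof}

\subsection{Summation of the defects}
Put $Z=\{z\in\eps\mathbb Z^2:|z|\le1-\eps\}$. Let $\Pi_R$ be the partition of $Z$ defined by the
domain $\Lambda_R$, with $A$ equal to the whole boundary and with punctures $Rz$, $z\in Z$.

\begin{lemma}\label{part}
For $R'\in[R/4,4R]$, the total variation distance between the laws of $\Pi_R$ and $\Pi_{R'}$, both
defined with the same $Z$, is at most $\eps$.
\end{lemma}
\begin{proof}
Map $\Lambda_R$ conformally onto the unit disc by a map $\psi$ with $\psi(0)=0$ and $\psi'(0)>0$. By
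the maximum principle, $\log|R\psi(z)/z|=O(1/R)$. Hence $\psi(Rz)=z+O(1/(\eps R))$ for $z\in Z$. By
\eqref{beur} we can choose a head whose image is within $CR^{-1/2}$ of $1$. We do the same for $R'$.
By Lemma~\ref{cont}, the second state can be matched to the first at a cost of at most $h^5$. The
first state is regular, and initially
$$
\Psi_{ij}\le C/\eps,\qquad r_j'\ge r_j/5.
$$

Starting from this pair we grow a random tree of matched pairs.
\begin{itemize}
\item If the first state is not regular, the pair is a leaf. Its cost is $1$.
\item If it is regular and $\max_j y_j<h$, the pair has two children, with the punctures $J_1$ and
$J_2$ of Lemma~\ref{split}. Its cost is $CN(Nh)^c$.
\item Otherwise we apply Lemma~\ref{block}. The pair has the child $(\hat\s,\hat\s')$ on
$\mathcal G$ and no child off $\mathcal G$. Its cost is $h^5$.
\end{itemize}
After a split we adjust nothing. The condition on $A'$ does not depend on the choice of corresponding
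charts, so the children are matched.

There are at most $N$ splits. By \eqref{b3}, a block with a child lowers some $\log r_j$ by $ch^3$,
and $r_j\in[hR,CR]$ at the start of every block. So the tree has at most
$CNh^{-3}\log(1/h)\le h^{-4}$ blocks. By \eqref{b3} again, $r'_j\ge r_j/8$ throughout, so the lemmas
apply at every regular node. By Lemma~\ref{split}, \eqref{b1} and induction on the depth, the
distance $\D$ at the root is at most the expected total cost.

It remains to bound the expected number of irregular leaves. They arise only after blocks, and their
sets of punctures are disjoint.

Follow the nodes which contain a given puncture $j$. The first state is never adjusted, so along
these nodes it performs an exploration of percolation in $\Lambda_R$, with $A$ non-empty. Every
revealed hexagon lies on the boundary of $\Lambda_R$ or is adjacent to an open path from the
boundary. If $r_j<hR$, such a path comes within distance $2hR$ of the puncture. This has probability
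at most $C(h/\eps)^c$.

Suppose now that after a block $r_j\ge hR$ but $y_j<h^{31}$. By \eqref{b3} some $i$ has $y_i\ge ch$.
Therefore $\Psi_{ij}^{24}\ge ch^{3+2-31}$, and $\Psi_{ij}\ge1/h$. Follow the nodes which contain
both $i$ and $j$, and set $\Psi_{ij}=0$ when there is no further such node. By \eqref{b2}, dividing
$\Psi_{ij}$ by $1+h^5$ at every block makes it a supermartingale. So it reaches $1/h$ with
probability at most $Ch/\eps$.

Altogether, the distance in the lemma is at most
$$
h^5+h+CN^2(Nh)^c+CN(h/\eps)^c+CN^2h/\eps.
$$
This is less than $\eps$ if $\kappa$ is small.
\end{proof}

\section{Asymptotics for $\tau$}\label{Sec.tau}
\subsection{Coupling}
Let $O_R$ be the set of hexagons joined to the boundary of $\Lambda_R$ by an open path in
$\Lambda_R$. We call the components of $\Lambda_R\setminus O_R$ \emph{lakes}. The complement of a
lake is connected, so a lake is a topological disc. Its \emph{shore}, which consists of its hexagons
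with an edge on its boundary, is connected and closed. A class of $\Pi_R$ with at least two elements
is the set of punctures in one lake. For $R\le R''$, every lake of $\Lambda_R$ is contained in a
lake of $\Lambda_{R''}$.

\begin{lemma}\label{dense}
Put $e_0=\eps^{1/4}$. With probability at least $1-\eps$, every point of every lake of diameter at
least $e_0R$ is within distance $e_0R$ of a puncture in the same lake.
\end{lemma}
\begin{proof}
We measure lengths in units of $R$ and put $\delta=\eps^{1/2}$. Consider a rectangle of width
$\delta$ and height $3\delta$ at distance at least $2\delta$ from the unit circle. We claim that,
with probability at least $1-Ce^{-c\delta/\eps}$, every closed left-right crossing of it is joined
by a closed path to a closed circuit around a puncture, all within distance $\delta$ of the
rectangle.

Let $\Gamma_1$ be the lowest closed crossing, and let $\Gamma_{i+1}$ be the lowest one strictly
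above $\Gamma_i$. Every closed crossing meets some $\Gamma_i$. The expected number of the $\Gamma_i$
is bounded, by RSW and BK. So it suffices to prove the bound conditionally on $\Gamma_i$.

The hexagons above $\Gamma_i$ are unexplored. Resample those on and below it. Divide the middle half
of the vertical strip into columns of width $10\eps$, and keep every tenth column. In a kept column
let $x$ be the highest point of $\Gamma_i$. Choose a puncture $z$ with $|z-x|\le15\eps$ whose
$3\eps$-neighbourhood lies in the column and above $x$. With probability at least $c$, the
$30\eps$-neighbourhood of $x$ contains three closed objects: a circuit around $z$ within distance
$2\eps$ of it, a circuit around the $20\eps$-neighbourhood of $x$, and a path joining the two. The
second circuit meets $\Gamma_i$. A path from the first circuit uses no resampled hexagon before it
meets $\Gamma_i$. These events are independent for different kept columns, and the claim follows.

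Assume the conclusion of the claim for all such rectangles with corners in $\delta\mathbb Z^2$, in
both orientations. Assume also that no closed path of diameter $e_0/8$ stays within distance
$20\delta$ of the unit circle. By RSW, these assumptions fail with probability at most $\eps$.

Let $p$ be a point of a lake of diameter at least $e_0$. Some puncture is within $3\eps$ of $p$. If
it is not in the lake, the shore passes within $3\eps$ of $p$. The shore then contains a closed path
of diameter at least $e_0/4$ within distance $e_0/2$ of $p$. This path has a point at distance at
least $20\delta$ from the unit circle, so it crosses one of our rectangles. The circuit given by the
claim lies in the lake, and so does the puncture which it surrounds.
\end{proof}

A lake is \emph{$m$-large} if it is not contained in $\Lambda_m$. Let $q(m,R)$ be the probability
that $\Lambda_{k,R}$ has $k$ disjoint crossings which avoid all $m$-large lakes. It is
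non-decreasing in $m$.

\begin{lemma}\label{scale}
There is $\gamma>0$ such that, for $\lambda\in[1/2,2]$ and $R^{1-\gamma}\le m\le R/2$,
$$
q\bigl(\lambda m(1-R^{-\gamma}),\lambda R\bigr)\le q(m,R)+R^{-\gamma}.
$$
\end{lemma}
\begin{proof}
Put $e_{i+1}=e_i^{1/10}$ for $0\le i<k$, and assume that $m\ge e_k^{1/2}R$. Let
$$
R''=\lambda R,\qquad R'=(1-2e_k)R'',\qquad m''=\lambda(m-3e_kR).
$$
It suffices to show that $q(m'',R'')\le q(m,R)+O(R^{-c})$. By Lemmas~\ref{part} and~\ref{dense}, RSW
and \eqref{six}, there is a coupling of two colourings $\omega,\omega'$ such that the following hold
with probability $1-O(R^{-c})$.
\begin{itemize}
\item[(a)] $\Pi_R(\omega)=\Pi_{R'}(\omega')$.
\item[(b)] The conclusion of Lemma~\ref{dense} holds for $\omega$.
\item[(c)] No closed path of $\omega'$ joins $\{|z|\le3e_kR'\}$ to the complement of $\Lambda_{m''}$.
\item[(d)] For $i<k$, no annulus with centre in $\Lambda_{R'}$ and radii $C_2e_iR'$, $e_{i+1}R'/2$
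has four open and two closed disjoint crossings in $\omega'$.
\end{itemize}
Here $C_2$ is a large constant. For (d) we use a grid of centres with spacing $e_iR'$, which gives
the bound $Ce_i^{-2}(e_i/e_{i+1})^{5/2}=Ce_i^{1/4}$.

Assume (a)--(d), and suppose that the event defining $q(m,R)$ fails for $\omega$. We show that the
event defining $q(m'',R'')$ fails for $\omega'$.

By Menger's theorem, some circuit $\Gamma\subset\Lambda_{k,R}$ around the origin has at most $k-1$
hexagons outside the $m$-large lakes. It has more than $k$ hexagons, so it meets at least one and at
most $k-1$ of these lakes. Choose $i<k$ such that none of them has diameter in
$[3e_iR,3e_{i+1}R)$. Call those of diameter at least $3e_{i+1}R$ \emph{wide}. There is a wide lake,
since otherwise $\Gamma$ and the lakes which it meets would lie within distance $Ce_iR$ of the
origin. By (b), every point of $\Gamma$ is within $Ce_iR$ of a puncture in a wide lake.

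By (a) and (b), the punctures of a wide lake correspond to punctures in a single lake of
$\Lambda_{R''}$ for $\omega'$. This lake is $m''$-large and has diameter more than $2e_{i+1}R'$. Let
$\mathcal F$ be the family of these lakes, so that $|\mathcal F|\le k-1$. If one of them meets
$\{|z|\le3e_kR'\}$, then by (c) it contains this disc, and we are done. We assume that none does.

Replace the successive hexagons of $\Gamma$ by nearby punctures in wide lakes, and pass to the
corresponding punctures for $\omega'$. We obtain a closed polygon with sides of length at most
$Ce_iR'$ and with vertices in lakes of $\mathcal F$. It winds once around the origin.

Fix a branch of the argument on each lake of $\mathcal F$. To a side $[p,p']$ attach an integer, as
follows. Continue the branch at $p$ along the side, subtract the branch at $p'$, and divide by
$2\pi$. These integers sum to $\pm1$. The sides form a closed walk on the set $\mathcal F$, and this
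walk decomposes into cycles of length at most $k-1$, loops being allowed. One of the cycles has a
non-zero sum. Joining its sides inside the lakes, we get a closed curve with non-zero winding
number. It lies in $m''$-large lakes except for at most $k-1$ short sides.

We claim that the endpoints $p,p'$ of such a side are joined, within distance $e_{i+1}R'$ of $p$, by
a path with at most one hexagon in $O_{R''}$. Suppose not. The lakes of $p$ and $p'$ contain paths
$P,P'$ from these points across the annulus in (d) centred at $p$, and these paths are disjoint.
They cut the annulus into two sectors. In each sector, every path from $P$ to $P'$ has at least two
hexagons in $O_{R''}$. By Menger's theorem, each sector has two disjoint crossings in $O_{R''}$.
The two of these crossings next to $P$ cannot be joined across $P$ by an open path, since that path
would lie in $O_{R''}$. So a closed crossing lies between them. The same holds for $P'$. This
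contradicts (d).

We replace the short sides by the paths from the claim. Their hexagons outside $O_{R''}$ lie in the
lakes of $p$ and $p'$, and the winding number does not change. The resulting closed path lies in
$\Lambda_{k,R''}$ and has at most $k-1$ hexagons outside $m''$-large lakes. It meets every crossing
of $\Lambda_{k,R''}$, so the event defining $q(m'',R'')$ fails.
\end{proof}

\subsection{Asymptotic behaviour of $\tau$}
Let $E(n,R)$ be the event that $\Lambda_{n,R}$ contains no barrier. Let $G(s,t)$ be the event that
$\Lambda_{s,t}$ contains $k$ disjoint open circuits around the origin. A barrier cannot meet all of
these circuits. Hence, for $n\le s<t\le R$,
\begin{equation}\label{glue}
E(n,R)=E(n,t)\cap E(s,R)\quad\text{on }G(s,t).
\end{equation}
By RSW, the events $G(s,2s)$ and $E(s,8s)$ have probability at least $c$ for $s\ge s_0$. Together
with FKG and \eqref{glue} this gives, for $k\le n<s<R$ with gaps at least $1$,
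\begin{equation}\label{quasi}
\pi_k(n,R)\asymp\pi_k(n,s)\pi_k(s,R),\qquad\pi_k(n,R)\ge c(n/R)^C.
\end{equation}

\begin{lemma}\label{ratio}
Let $1\le s\le R\le R'$. On the patterns $\zeta$ of radius $s$ with $\P_\zeta(\tau>R)>0$, the
function
$$
f(\zeta)=\P_\zeta(\tau>R'\mid\tau>R)
$$
has oscillation at most $C(s/R)^c$.
\end{lemma}
\begin{proof}
Denote the oscillation by $o(s)$. For $s\le t\le R$, the number $f(\zeta)$ is an average of values
of $f$ at radius $t$, so $o(s)\le o(t)\le1$. It suffices to prove that $o(s)\le(1-c)o(4s)$ for
$s_0\le s\le R/4$.

Let $\chi$ be a colouring of $\Lambda_{2s,4s}$ which belongs to $G(2s,4s)$. We regard it as a
pattern of radius $4s$ with inner radius $2s$. By \eqref{glue},
$$
\P_\zeta(\chi,\tau>R)=\P(\chi)\,\P_\zeta(\tau>4s\mid\chi)\,\P_\chi(\tau>R).
$$
The same holds with $R'$. So the probability of $\{\tau>R'\}$ given $\zeta$, $\chi$ and $\{\tau>R\}$
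equals $f(\chi)$, whatever $\zeta$ is. Using \eqref{glue} with $G(s,2s)$, and FKG for the hexagons
of $\Lambda_{s,2s}$, we get
$$
\P_\zeta(\tau>4s\mid\chi)\ge c\,\P_\zeta(\tau>2s)\,\P(E(s,4s)\mid\chi).
$$
By independence, $\P_\zeta(\tau>R)\le\P_\zeta(\tau>2s)\,\pi_k(2s,R)$. Consequently,
$$
\P_\zeta(\chi\mid\tau>R)\ge c\,\frac{\P(\chi,\,E(s,4s)\cap E(2s,R))}{\pi_k(2s,R)}.
$$
The right-hand side does not depend on $\zeta$. By FKG, its sum over $\chi$ is at least
$c\,\P(G(2s,4s))\,\pi_k(s,4s)\ge c$. Thus the averages which represent the numbers $f(\zeta)$ have a
common part of mass at least $c$. This proves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\pi(R)=\pi_k(k,R)$. We first express $q$ through patterns. Let $k\le m\le R-2$, and open all
closed clusters which are contained in $\Lambda_m$. This changes only colours in $\Lambda_m$, in a
way determined by the colours in $\Lambda_{m+1}$. It opens the lakes which are not $m$-large, and it
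leaves the shores of the $m$-large lakes closed. So a path from the boundary of $\Lambda_R$ is open
in the new colouring if and only if it avoids the $m$-large lakes. Hence $q(m,R)$ is a mixture of
the numbers $\P_\zeta(\tau>R)$ over patterns of radius $m+1$, with weights not depending on $R$. The
same is true for $\pi(R)$. By Lemma~\ref{ratio},
\begin{equation}\label{qratio}
\frac{q(m,R)}{q(m,T)}=\frac{\pi(R)}{\pi(T)}+O\bigl((m/T)^c\bigr),\qquad m+2\le T\le R.
\end{equation}
On $G(m/2,m)$ the new colouring is entirely open in $\Lambda_{m/2}$. If also $E(m/4,R)$ holds and
$m$ is large, it has no barrier in $\Lambda_{k,R}$. So FKG and \eqref{quasi} give
\begin{equation}\label{qlow}
q(m,R)\ge c(m/R)^{C_3}.
\end{equation}

Let $T$ be large and put $M=T^{1-\epsilon}$, where $0<\epsilon<\gamma$ and $C_3\epsilon\le\gamma/2$.
Define
$$
g(x)=\log\bigl(q(e^x,T)/\pi(T)\bigr),\qquad M/2\le e^x\le8M.
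$$
This function is non-decreasing, and $|g|\le C\log T$. By \eqref{qratio} and \eqref{quasi},
$$
\log q(e^x,R)=g(x)+\log\pi(R)+O(T^{-c}),\qquad T\le R\le4T.
$$
By \eqref{qlow}, the additive error in Lemma~\ref{scale} is a relative error $O(T^{-\gamma/2})$ in
this range.

Let $R\in[T,2T]$, $\lambda=e^\ell\in[1,2]$, $\delta=2T^{-\gamma}$ and $x\in I=[\log M,\log M+1]$. We
apply Lemma~\ref{scale} to $(e^x,R)$ with the factor $\lambda$, and to $(\lambda e^x,\lambda R)$ with
the factor $1/\lambda$. This gives
$$
g(x-\delta)-g(x+\ell)-CT^{-c}\le\log\frac{\pi(\lambda R)}{\pi(R)}
\le g(x)-g(x+\ell-\delta)+CT^{-c}.
$$
Now integrate over $x\in I$. The shifts by $\delta$ change the integrals by $O(\delta\log T)$, so
$$
\log\frac{\pi(\lambda R)}{\pi(R)}=\int_I\bigl(g(x)-g(x+\ell)\bigr)dx+O(T^{-c}).
$$
The integral does not depend on $R\in[T,2T]$. Summing the errors over $T,2T,4T,\dots$, we see that
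$\log(\pi(\lambda R)/\pi(R))$ converges at the rate $O(R^{-c})$, uniformly in $\lambda\in[1,2]$. The
limit is additive and monotone in $\log\lambda$. It therefore equals $-\xi\log\lambda$ for some
$\xi\ge0$, and $\xi=\xi_k$ by \eqref{BN} and \eqref{quasi}.

Let $\zeta$ be a pattern of radius $s$, and put $v(R)=R^{\xi_k}\P_\zeta(\tau>R)$. If $R\ge Cs$ and
$v(R)>0$, then Lemma~\ref{ratio} gives
$$
\frac{v(\lambda R)}{v(R)}=1+O\bigl((s/R)^c\bigr),\qquad\lambda\in[1,2].
$$
We take $C$ so large that the error is at most $1/2$. If $v(Cs)=0$, we put $V(\zeta)=0$. Otherwise
the product of these ratios over the scales $R,2R,4R,\dots$ converges. So $v(R)$ has a limit
$V(\zeta)\in(0,\infty)$, and \eqref{T1} holds.

By the Markov property,
$$
\P_\zeta(\tau>R)=\E_\zeta\bigl[\P_{\zeta_t}(\tau>R);\tau>t\bigr],\qquad s\le t\le R.
$$
The expectation is a finite sum. Multiplying by $R^{\xi_k}$ and letting $R\to\infty$, we obtain
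\eqref{T2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem~\ref{main} to the empty pattern with $s=n$. Its value of $V$ is positive because, for
$n\ge k$, the entirely open colouring has no barrier. Combining the case $n=k$ with \eqref{quasi},
we get $\pi_k(n,R)\asymp(n/R)^{\xi_k}$, and hence the first formula also for $R<Cn$. The last
probability equals $\frac12\pi_2(0,R)$, which is an average of $\frac12\P_\zeta(\tau>R)$ over the
colourings $\zeta$ of $\Lambda_{0,1}$.
\end{proof}

\end{document}
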